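\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
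\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Motivic zeta functions and good reduction]
{Poles of motivic zeta functions do not detect good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Calabi--Yau variety over $\C((t))$ with good reduction has trivial
monodromy, and its motivic zeta function has a single simple pole.
We show that the converse fails in every dimension at least five.
The examples have no smooth proper model after any finite base change,
even among algebraic spaces. From dimension seven on, they can be
chosen with finite fundamental group and with no holomorphic forms of
intermediate degree. The obstruction is carried by the fixed surface of
an involution acting on one factor of an \'etale cover.
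\end{abstract}

\maketitle

\section*{Introduction}

The filling-in problem asks when a family of projective manifolds over a
punctured disc can be completed by a smooth fiber. Put $R=\C[[t]]$ and
$K=\C((t))$, and write $R(d)=\C[[t^{1/d}]]$ and $K(d)=\C((t^{1/d}))$.
A {\it smooth filling} of a smooth projective $K$-variety $X$ is a smooth
proper algebraic space over $R(d)$, for some $d\ge1$, with generic fiber
$X\times_KK(d)$. We are concerned with {\it Calabi--Yau varieties}, by which
we mean smooth, projective, geometrically connected varieties with trivial
canonical bundle.

For abelian varieties and K3 surfaces, a smooth filling exists as soon as
the monodromy is trivial \cite{ST,Kul,PP}. Monodromy does not suffice in
general, as was shown in \cite{Fri,Voi,Wan}, and Cynk and van Straten
\cite{CvS} found a family of Calabi--Yau threefolds with trivial monodromy
and no smooth filling.

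Motivic integration provides a further test. Let $\omega$ be a volume form
on a Calabi--Yau variety $X$ over $K$. The {\it motivic zeta function}
$$
Z_{X,\omega}(T)=\sum_{d\ge1}\Big(\int_{X\times_KK(d)}|\omega|\Big)T^d
$$
records the motivic volume of $X$ over every finite extension of $K$
\cite{LS,NS,HN}. If $X$ has a smooth proper model over $R$ with special
fiber $Y_0$, then after multiplying $\omega$ by a power of $t$ one has
$$
Z_{X,\omega}(T)=[Y_0]\,\frac{T}{1-T}.
$$
Any additional pole is therefore an obstruction to good
reduction.\footnote{The use of this obstruction for families with trivial
monodromy, such as that of \cite{CvS}, is due to Lunardon and Nicaise.
This attribution is made from memory, and no proof below depends on it.}
The question is whether this test, together with monodromy, gives a
criterion for the existence of a smooth filling. We answer it in the
negative.

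\begin{thm}\label{main}
For every $n\ge5$ there is a Calabi--Yau variety $X$ of dimension $n$
over $K$, with a volume form $\omega$, such that:
\begin{enumerate}
\item[(i)] $\Gal(\overline K/K)$ acts trivially on
$H^*(X_{\overline K},\Q_\ell)$;
\item[(ii)] $Z_{X,\omega}(T)=c\,T/(1-T)$ for a nonzero constant $c$
coming from $K_0(\Var_\C)$;
\item[(iii)] $X$ has no smooth filling.
\end{enumerate}
If $n\ge7$, one can require in addition that $X_{\overline K}$ have finite
fundamental group and that $H^0(X,\Omega^p_X)=0$ for $0<p<n$.
\end{thm}

It is essential that (iii) excludes algebraic spaces, since already
for K3 surfaces one cannot insist on projective models. Neither the total
space nor the special fiber of a filling is assumed to be projective.

The varieties in the theorem are free quotients of products which do have
good reduction. We prove (iii) by means of the following obstruction.

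\begin{thm}\label{obstruction}
Let $Z$ and $W$ be Calabi--Yau varieties over $K$ that have smooth
projective models over $R$. Let $\Gamma\subset\Aut(Z)\times\Aut(W)$ be a
finite group acting freely on $Z\times W$. If $(Z\times W)/\Gamma$ has a
smooth filling, then for every $(h,\tau)\in\Gamma$, every connected
component of the fixed locus $Z^h$ has a smooth filling.
\end{thm}

The basic example of $Z$ is a fourfold which degenerates to a variety
whose singularities are cones over the flag variety of $\PP^2$. The family
has two simultaneous resolutions, and the involution $h$ exchanges them.
The fixed locus of $h$ is a surface of general type with no smooth filling.
On the other hand, the second candidate pole of the zeta function cancels
because of an identity between cell decompositions, and this identity is
compatible with the involution. Hence the cancellation persists on the
quotient.

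\medskip

Several ingredients of the construction are classical. The two
resolutions of the special fiber differ by Mukai flops \cite{Muk}, whose
behavior in families was studied by Huybrechts \cite{Huy}. That an
involution may fail to extend to a simultaneous resolution is familiar
from the flower pot degenerations of Enriques surfaces \cite{Per}.
Models are compared through their non-ruled components, following
Matsusaka and Mumford \cite{MM}, and the examples of odd dimension
at least seven use the construction of Borcea and Voisin \cite{Bor,Voi2}.
Our method needs a nontrivial \'etale cover. We make no claim about simply
connected varieties, nor about dimensions less than five.

\section{The Zeta Function of a Semistable Degeneration}

In this section we describe a class of degenerations whose zeta function
has only one pole. We write $[Y]$ for the class of a complex variety in
$K_0(\Var_\C)$, and $\LL=[\A^1]$.

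A {\it semistable model} of a smooth projective $K$-variety $X$ is a regular
flat projective $R$-scheme $\cX$ with generic fiber $X$, whose special fiber
$\sum_{i\in J}E_i$ is a reduced simple normal crossing divisor. For
$\emptyset\ne I\subseteq J$, let $E_I^\circ$ be the set of points that lie
on $E_i$ exactly when $i\in I$. A volume form $\omega$ on $X$ is a rational
section of $\omega_{\cX/R}$; write $\dv(\omega)=\sum\nu_iE_i$. With the
normalization of \cite{HN}, one has \cite{NS,BN}
\begin{equation}\label{formula}
Z_{X,\omega}(T)=\sum_{\emptyset\ne I\subseteq J}(\LL-1)^{|I|-1}[E_I^\circ]
\prod_{i\in I}\frac{\LL^{-\nu_i}T}{1-\LL^{-\nu_i}T}
\end{equation}
in $K_0(\Var_\C)[\LL^{-1}][[T]]$. This is all we need to know about the zeta
function. As the special fiber is reduced, the same formula computes the
$\widehat\mu$-equivariant zeta function of \cite{HN}, all actions being
trivial. Theorem~\ref{main} therefore holds for that version as well.

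Let $P\subset\PP^8$ be the variety of $3\times3$ matrices of rank one up to
scalars, and let $F\subset P$ be the hyperplane section $\tr A=0$. Writing
$A=uv^{\mathsf T}$ identifies $P$ with $\PP^2\times\PP^2$ and $F$ with the
smooth divisor $u\cdot v=0$. The group $G=\Z/2$ acts on $P$ and $F$ by
transposition, that is, by exchanging $u$ and $v$.

Let $\wt\Sigma$ be a smooth projective complex scheme, possibly
disconnected, with a free action of $G$, and let $\Sigma=\wt\Sigma/G$. For
a quasi-projective $G$-variety $Y$ we set $Y_\Sigma:=(Y\times\wt\Sigma)/G$.

\begin{lem}\label{cells}
Let $\theta=(1-\LL+\LL^2)[\Sigma]+\LL[\wt\Sigma]$. Then
$$
[F_\Sigma]=(1+\LL)\,\theta\quad\text{and}\quad
[P_\Sigma]-[F_\Sigma]=\LL^2\theta .
$$
\end{lem}

\begin{proof}
Choose coordinates on $\C^3$ in which $u\cdot v=u_0v_2+u_1v_1+u_2v_0$. Let
$C_i\cong\A^i$ be the cell of $\PP^2$ where $u_i=1$ and $u_j=0$ for $j>i$,
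and put $C_{ij}=C_i\times C_j$. If $G$ acts linearly on $Y=\A^k$, then
$Y_\Sigma$ is a vector bundle over $\Sigma$ and has class $\LL^k[\Sigma]$.
If $Y$ consists of two copies of $\A^k$ exchanged by $G$, then $Y_\Sigma$ has
class $\LL^k[\wt\Sigma]$. Thus
$$
[P_\Sigma]=(1+\LL^2+\LL^4)[\Sigma]+(\LL+\LL^2+\LL^3)[\wt\Sigma].
$$
The divisor $F$ contains $C_{00}$, $C_{01}$ and $C_{10}$, and misses
$C_{02}$, $C_{20}$ and $C_{11}$. It meets each of $C_{12}$ and $C_{21}$ in
an affine plane. Its equation in $C_{22}$ is $u_0+u_1v_1+v_0=0$. This defines
an affine space with coordinates $u_1$, $v_1$, $u_0-v_0$, on which $G$ acts
linearly. Thus
$$
[F_\Sigma]=(1+\LL^3)[\Sigma]+(\LL+\LL^2)[\wt\Sigma],
$$
and both identities follow.
\end{proof}

\begin{defi}
A semistable model of $(X,\omega)$ is of {\it flag type} if its special
fiber is a sum $E_0+E_1$ of two smooth divisors, with $E_0$ irreducible, such
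that $\dv(\omega)=2E_1$ and
$(E_1,E_0\cap E_1)\cong(P_\Sigma,F_\Sigma)$ for some $\wt\Sigma$ as above.
\end{defi}

\begin{prop}\label{zeta}
If $(X,\omega)$ has a model of flag type, then
$$
Z_{X,\omega}(T)=c\,\frac{T}{1-T},\qquad c=[E_0\setminus E_1]+\theta\ne0 .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{cells}, the terms of \eqref{formula} which involve components
of $E_1$ add up to
$$
\theta\,\frac{\LL^{-2}T}{1-\LL^{-2}T}
\Big(\LL^2+(\LL^2-1)\frac{T}{1-T}\Big)
=\theta\,\frac{\LL^{-2}T}{1-\LL^{-2}T}\cdot\frac{\LL^2-T}{1-T}
=\theta\,\frac{T}{1-T}.
$$
The remaining term is $[E_0\setminus E_1]\,T/(1-T)$. If $n=\dim X$, then
$\dim\Sigma=n-4$, so the virtual Poincar\'e polynomial of $c$ has
degree $2n$. Hence $c$ is nonzero, even after inverting $\LL$.
\end{proof}

\section{A Degeneration of Fourfolds with an Involution}\label{fourfold}

In this section we construct the family from which all the examples are
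derived. Use coordinates $(A:x)$ on $\PP^9$, where $A$ is a $3\times3$
matrix, and let
$$
\cV=\{\rk A\le1,\ \tr A=tx\}\subset\PP^9_R .
$$
The generic fiber of $\cV$ is isomorphic to $P_K$. The special fiber $V_0$ is
the projective cone over $F$, with vertex $o=(0:1)$. We will use two
modifications of $\cV$, both of which are isomorphisms away from $o$.

The first one is
$$
\cV^+=\{([u],(A:x))\mid A=uv^{\mathsf T}\text{ for some }v,\ \tr A=tx\}
\subset\PP^2\times\PP^9_R .
$$
This is the bundle of lines in the kernel of the surjection
$\cO(-1)^{\oplus3}\oplus\cO\to\cO$ on $\PP^2_R$ given by $\tr A-tx$. Hence
$\cV^+$ is smooth and projective over $R$. The kernel has rank three and
determinant $\omega_{\PP^2}$, so $\omega_{\cV^+/R}$ is the pull-back of
$\cO_{\PP^9}(-3)$.

The second one is the blow-up $\wt\cV$ of $\cV$ at $o$. Over the chart
$x=1$, it is obtained from the total space of $\cO_P(-1)$, mapped to $\A^1$
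by the trace, by the base change $\Spec R\to\A^1$. The trace vanishes to
order one along the zero section and along the inverse image of $F$. Hence
$\wt\cV$ is a semistable model, and its special fiber consists of the
blow-up of $V_0$ at $o$ and of $P$, meeting along $F$. Since
$\omega_P=\cO_P(-3)$, adjunction gives
$\omega_{\wt\cV/R}=\cO_{\PP^9}(-3)\otimes\cO(2P)$.

A nonzero skew-symmetric matrix has rank at least two. Therefore $x$ and
the entries of $A+A^{\mathsf T}$ have no common zero on $\cV$. Let $f$ be a
general complex form of degree six in these linear forms. By Bertini's
theorem, $f$ cuts out on $V_0$ a smooth divisor not containing $o$. So the
divisor $\cB=\{f=0\}\subset\cV$ is smooth over $R$. Let
$$
\cQ^+\to\cV^+\quad\text{and}\quad\wt\cQ\to\wt\cV
$$
be the double covers defined by $y^2=f$. They have the same generic fiber
$Q$, a double cover of $(\PP^2\times\PP^2)_K$ branched along a smooth
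divisor of bidegree $(6,6)$. This is a Calabi--Yau fourfold. It is
geometrically simply connected by the Lefschetz theorem for cyclic covers,
and $h^{p,0}(Q)=h^p(\cO_P)+h^p(\omega_P)=0$ for $0<p<4$.

Consider the commuting involutions
$$
g(A,x,y)=(A^{\mathsf T},x,y),\qquad\iota(A,x,y)=(A,x,-y).
$$
Both act on $\wt\cQ$, and $\iota$ also acts on $\cQ^+$. The fixed locus
$$
S:=Q^g
$$
is the inverse image of the diagonal of $\PP^2\times\PP^2$.

\begin{prop}\label{Q}
The scheme $\cQ^+$ is smooth and projective over $R$. The model $\wt\cQ$ is
semistable, with special fiber $Q_0+P_++P_-$, where $Q_0$ is irreducible and
$P_\pm$ are disjoint copies of $P$ meeting $Q_0$ along $F$. The involution
$g$ acts on each of $P_\pm$ by transposition, and $\iota$ exchanges them.
There is a volume form $\alpha$ on $Q$ such that
$$
\dv(\alpha)=2P_++2P_-\ \text{ on }\wt\cQ,\qquad
g^*\alpha=\alpha,\qquad\iota^*\alpha=-\alpha .
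$$
\end{prop}

\begin{proof}
The branch divisor is smooth over $R$, and the covers are \'etale over $o$.
This gives the description of the two models and of the actions. The line
bundle $\omega_{\cQ^+/R}$ is trivial; let $\alpha$ be a generator. Its divisor
on $\wt\cQ$ is read off from the formula for $\omega_{\wt\cV/R}$. Finally,
an involution with a fixed component of codimension $r$ multiplies a volume
form by $(-1)^r$. Here $r=2$ for $g$ and $r=1$ for $\iota$.
\end{proof}

We will use twice the following consequence of a theorem of Abhyankar,
according to which a divisor contracted by a birational map to a regular
excellent scheme is ruled (see \cite[Theorem~VI.1.2]{Kol} and \cite{MM}).
It applies to separated algebraic spaces because they are schemes in
codimension one.

\begin{lem}\label{abh}
Let $\cY$ be a smooth proper algebraic space over $R$ whose special fiber
$Y_0$ is connected and not ruled. Let $\cX$ be a regular flat projective
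$R$-scheme with the same generic fiber. Then the birational map
$\cY\dashrightarrow\cX$ is an open immersion near the generic point
of $Y_0$.
\end{lem}

\begin{prop}\label{S}
The surface $S$ is geometrically connected and has no smooth filling.
\end{prop}

\begin{proof}
Let $\wt\cS$ be the fixed locus of $g$ in $\wt\cQ$. The fixed locus of
transposition in the total space of $\cO_P(-1)$ is the total space of
$\cO_{\PP^2}(-2)$. There the trace vanishes to order one along the zero
section and along the inverse image of the conic $u\cdot u=0$. The fixed
locus in $V_0$ is the cone over this conic, embedded as a rational normal
quartic. It follows that $\wt\cS$ is a semistable model of $S$, whose special
fiber consists of two disjoint planes and of a surface $S_0$ meeting each
of them along a conic. The surface $S_0$ is a double cover of the Hirzebruch
surface $\mathbb F_4$. If $C$ is the negative section, $\phi$ a fiber and
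$H=C+4\phi$, the branch curve lies in $|6H|$. It is smooth, being a fixed
locus in the special fiber of $\cB$.

We compare the bigenera $P_2=h^0(\omega^{\otimes2})$. The surface $S$ is a
double plane branched along a smooth curve of degree $12$. So it is
geometrically connected, and
$$
P_2(S)=h^0(\cO_{\PP^2}(6))+h^0(\cO_{\PP^2})=29 .
$$
On the other hand $K_{\mathbb F_4}+3H=C+6\phi$, so that
$$
P_2(S_0)=h^0(2C+12\phi)+h^0(-C)=13+9+5=27 .
$$

Suppose that $S$ has a smooth filling over $R(d)$, with special fiber
$S_0'$. By semicontinuity $P_2(S_0')\ge29$; in particular $S_0'$ is not
ruled. The base change of $\wt\cS$ to $R(d)$ has transversal $A_{d-1}$
singularities along the two conics and is regular elsewhere. Resolving
these singularities adds only ruled components to the special fiber.
By Lemma~\ref{abh}, $S_0'$ is birational to $S_0$. This contradicts the
birational invariance of $P_2$.
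\end{proof}

\section{Smooth Models of Products}

The aim of this section is to prove Theorem~\ref{obstruction}. The main
point is that the projections of a product of Calabi--Yau varieties extend
to any smooth proper model of the product.

Let $Z$ and $W$ be Calabi--Yau varieties over $K$ with smooth projective
models $\cZ^+$ and $\cW$. Let $\cY$ be any smooth proper algebraic space over
$R$ with generic fiber $Z\times W$. Its special fiber $Y_0$ is smooth and
connected, hence irreducible. It is a principal divisor, so
$\omega_{\cY/R}$ is trivial and $Y_0$ is not ruled. By Lemma~\ref{abh}, the map
$$
\cY\dashrightarrow\cZ^+\times_R\cW
$$
is an open immersion on an open subspace $U\subseteq\cY$ which contains the
generic fiber and meets $Y_0$. The product decomposition defines an
idempotent endomorphism of $T_{U/R}$. It extends to $\cY$, because
$\cY\setminus U$ has codimension at least two. We obtain a decomposition
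$$
T_{\cY/R}=\cF_Z\oplus\cF_W
$$
into subbundles. They are involutive, since they are so on the generic fiber.

By a {\it leaf} of $\cF_W$ we mean a smooth connected closed subspace
$\Lambda\subseteq Y_0$ with $T_\Lambda=\cF_W|_\Lambda$, and similarly for
$\cF_Z$. By the formal Frobenius theorem, at each closed point $y$ there
are coordinates
\begin{equation}\label{frob}
\widehat\cO_{\cY,y}=R[[u_1,\dots,u_a,v_1,\dots,v_b]],\qquad
\cF_W=\langle\partial/\partial v_1,\dots,\partial/\partial v_b\rangle,
\end{equation}
where $a=\dim Z$ and $b=\dim W$. A leaf of $\cF_W$ through $y$ has formal
germ $\{t=u=0\}$, so there is at most one such leaf. A leaf of $\cF_Z$ and a
leaf of $\cF_W$ are transverse, and therefore meet in a finite set.

\begin{lem}\label{leaf}
Let $z\in Z(K(d))$, and let $\cN$ be the schematic closure of
$\{z\}\times W$ in $\cY\times_RR(d)$. Then the reduced special fiber of $\cN$
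is a leaf of $\cF_W$. If $\cN$ is smooth over $R(d)$ at one closed point,
then it is smooth over $R(d)$. The same statements hold with $Z$ and $W$
exchanged.
\end{lem}

\begin{proof}
After a base change we may assume that $d=1$. The ideal of $\cN$ consists of
the functions whose restriction to the generic fiber vanishes on
$\{z\}\times W$, so it is stable under $\cF_W$. Let $I$ be its completion at
a closed point of $\cN$, in the coordinates \eqref{frob}. For $\psi\in I$,
Taylor's formula gives
$$
\psi(u,0)=\sum_{m\in\mathbb N^b}\frac{(-v)^m}{m!}\,\partial_v^m\psi\in I .
$$
Applying this to the derivatives of $\psi$, we see that all the coefficients
of $\psi$ as a series in $v$ belong to $J:=I\cap R[[u]]$. Hence the completed
local ring of the special fiber $N_0$ is
$$
D[[v]],\qquad D=R[[u]]/(J,t).
$$
Since $\cN$ is flat of relative dimension $b$, the ring $D$ is Artinian.
Thus $(N_0)_{\rm red}$ is smooth, with tangent bundle $\cF_W$. It is
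connected, because $\cN$ is connected and proper over a complete local
ring. So it is a leaf, and in particular it is irreducible.

If $N_0$ is smooth at one point, then it is generically reduced, and so are
its completed local rings. This forces $D=\C$ at every point. Then $N_0$ is
smooth, and so is $\cN$ over $R$.
\end{proof}

\begin{prop}\label{projection}
There is a point $w_0\in W(K)$ such that the closure $\cZ$ of
$Z\times\{w_0\}$ in $\cY$ is smooth over $R$, and the projection
$Z\times W\to Z$ extends to a morphism $p\colon\cY\to\cZ$.
\end{prop}

\begin{proof}
Choose a section of $\cY$ through a closed point of $U\cap Y_0$, and let
$(z_0,w_0)$ be its generic point. On $U$, the closure $\cZ$ agrees with the
product of $\cZ^+$ and a section of $\cW$. By Lemma~\ref{leaf}, $\cZ$ is
smooth over $R$, and its special fiber $Z_0$ is a leaf of $\cF_Z$.

Let $\cG\subset\cY\times_R\cZ$ be the closure of the graph of the projection,
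and let $(y,y')$ be a closed point of $\cG$. As $\cG$ is flat over $R$, there
is an $R(d)$-point of $\cG$ through $(y,y')$ for some $d$. In other words,
there are $z\in Z(K(d))$ and $w\in W(K(d))$ such that $(z,w)$ specializes
to $y$ and $(z,w_0)$ specializes to $y'$. Both $y$ and $y'$ then lie in the
closure of $\{z\}\times W$. By Lemma~\ref{leaf}, $y'$ lies on the unique leaf
of $\cF_W$ through $y$. It also lies on $Z_0$. So for a given $y$ there are
only finitely many possibilities for $y'$.

The proper birational morphism $\cG\to\cY$ is therefore finite. Since $\cY$
is normal, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
The hypotheses and the conclusion allow us to replace $K$ by a finite
extension. So let $\cY'$ be a smooth proper model of $(Z\times W)/\Gamma$
over $R$, and let $\cY$ be its normalization in $Z\times W$. The finite map
$\cY\to\cY'$ is \'etale on the generic fiber, and tamely ramified over the
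generic point of the special fiber. By Abhyankar's lemma, this
ramification disappears if we first make a base change of degree
$|\Gamma|$. Then $\cY\to\cY'$ is \'etale, by purity of the branch locus
\cite[Expos\'e~X, Section~3]{SGA1}. Thus $\cY$ is a smooth proper model of
$Z\times W$ on which $\Gamma$ acts.

Take $\cZ$ and $p$ as in Proposition~\ref{projection}. For
$(h,\tau)\in\Gamma$, the composition
$$
\cZ\hookrightarrow\cY\xrightarrow{\ (h,\tau)\ }\cY\xrightarrow{\ p\ }\cZ
$$
extends $h$. A power of it is the identity on the generic fiber, hence
everywhere. So it is an $R$-automorphism of $\cZ$ of finite order. This order
is invertible in $R$, and therefore the fixed locus is smooth over $R$: the
action can be linearized in the completed local ring at any fixed closed
point. The fixed locus is also proper over $R$. Its connected components
give smooth fillings of the connected components of $Z^h$.
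\end{proof}

\section{Construction of the Examples}

In this section we prove Theorem~\ref{main}. We keep the notation of
Section~\ref{fourfold}, and regard complex varieties as constant families
over $R$ or $K$.

For even $m\ge2$, let $W_m\subset\PP^{2m+1}$ be the intersection of $m+1$
general quadrics of the form $q(\xi)+q'(\eta)$, where $\xi,\eta\in\C^{m+1}$.
It is a simply connected Calabi--Yau variety of dimension $m$, with no
holomorphic forms of intermediate degree. The involution
$\tau_m(\xi:\eta)=(\xi:-\eta)$ acts freely, because $m+1$ general quadrics in
$\PP^m$ have no common zero. By the holomorphic Lefschetz formula, $\tau_m$
changes the sign of a volume form $\beta_m$.

\begin{proof}[Proof of Theorem~\ref{main}]
We give three constructions. In each of them $X=(Z\times W)/\Gamma$, where
$Z$, $W$ and $\Gamma$ are as in Theorem~\ref{obstruction} and $\Gamma$
preserves a volume form, which descends to a volume form $\omega$ on $X$.
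Property (i) is then automatic: the cohomology of $X$ injects into that of
$Z\times W$, which has a smooth projective model over $R$. We check that
\begin{enumerate}
\item[(a)] $(X,\omega)$ has a model of flag type, and
\item[(b)] for some $(h,\tau)\in\Gamma$, a connected component of $Z^h$ is
isomorphic to $S$.
\end{enumerate}
By Proposition~\ref{zeta}, (a) implies (ii). By Theorem~\ref{obstruction}
and Proposition~\ref{S}, (b) implies (iii).

\smallskip
{\it Any $n\ge5$.} Let $Z=Q$, let $W$ be a complex abelian variety of
dimension $n-4$, and let $\tau$ be the translation by a point of order two.
Let $\Gamma$ be generated by $(g,\tau)$. It acts freely on $\wt\cQ\times W$,
and preserves the product of $\alpha$ and a constant volume form on $W$.
By Proposition~\ref{Q}, the quotient $(\wt\cQ\times W)/\Gamma$ is a model of
flag type, with
$$
E_0=(Q_0\times W)/\Gamma,\qquad E_1=((P_+\sqcup P_-)\times W)/\Gamma,
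$$
and $\wt\Sigma=W\sqcup W$. Property (b) holds with $h=g$.

\smallskip
{\it Even $n\ge8$.} Let $Z=Q$ and $W=W_2\times W_{n-6}$, and let
$\Gamma\cong(\Z/2)^2$ be generated by
$$
(\iota,\tau_2,1)\quad\text{and}\quad(g,\tau_2,\tau_{n-6}).
$$
This group acts freely on $W$ and preserves
$\alpha\wedge\beta_2\wedge\beta_{n-6}$. The first generator exchanges
$P_+\times W$ and $P_-\times W$, and the second generates the stabilizer of
$P_+\times W$. Hence $(\wt\cQ\times W)/\Gamma$ is a model of flag type, with
$\wt\Sigma=W$. Property (b) holds with $h=g$.

The geometric fundamental group of $X$ is $\Gamma$. The holomorphic forms on
$Z\times W$ are spanned by the eigenvectors
$\alpha^i\wedge\beta_2^j\wedge\beta_{n-6}^k$ with $i,j,k\in\{0,1\}$. Such a
form is invariant only if $i=j=k$, so $X$ has no forms of intermediate degree.

\smallskip
{\it Odd $n\ge7$.} Let $E$ be a complex elliptic curve with invariant form
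$ds$. The involution $\kappa=(\iota,-1)$ of $Q\times E$ preserves
$\alpha\wedge ds$, and its fixed locus has pure codimension two. Blow up
this locus and divide by $\kappa$. The result is a Calabi--Yau fivefold $Z$,
on which $\alpha\wedge ds$ induces a volume form $\gamma$.

In both $\cQ^+\times E$ and $\wt\cQ\times E$, the fixed locus of $\kappa$ is
$\cB\times E[2]$. It is smooth over $R$, and in the second case it is
disjoint from $P_\pm\times E$. The same operations therefore produce a
smooth projective model $\cZ^+$ and a semistable model $\wt\cZ$ of $Z$. The
special fiber of $\wt\cZ$ has two components. One of them is the common
image of $P_+\times E$ and $P_-\times E$, which we identify with
$P_+\times E$. It meets the other along $F\times E$, and
$\dv(\gamma)=2(P_+\times E)$.

Let $e\in E$ be a point of order two. The involution
$(g,\,s\mapsto e-s)$ commutes with $\kappa$. It induces an involution $h$ of
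$\wt\cZ$, with $h^*\gamma=-\gamma$. Let $W=W_{n-5}$, and let $\Gamma$ be
generated by $(h,\tau_{n-5})$. It acts freely and preserves
$\gamma\wedge\beta_{n-5}$. The quotient $(\wt\cZ\times W)/\Gamma$ is a model
of flag type, with $\wt\Sigma=E\times W$.

To check (b), choose $s_0\in E$ with $2s_0=e$. Then $S\times\{s_0\}$ is a
connected component of the fixed locus of $(g,\,s\mapsto e-s)$. Since
$s_0\ne-s_0$, the map $Q\times E\dashrightarrow Z$ is defined and \'etale
along $Q\times\{s_0\}$, and embeds this subvariety. So the image of
$S\times\{s_0\}$ is a connected component of $Z^h$ isomorphic to $S$.

Finally, identify $\overline K$ with $\C$. The group
$\pi_1(E)\rtimes\langle\kappa\rangle$, acting on the universal cover
$Q\times\C$, is generated by elements with fixed points. By Armstrong's
theorem \cite{Arm}, $(Q\times E)/\kappa$ is simply connected. So is $Z$,
which maps to it properly with fibers points or projective lines. Hence $X$
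has geometric fundamental group $\Z/2$. The holomorphic forms on $Z$ are
spanned by $1$ and $\gamma$, so those on $X$ are spanned by $1$ and
$\gamma\wedge\beta_{n-5}$.
\end{proof}

\begin{rmk}
By Lemma~\ref{cells}, the constant in Theorem~\ref{main} is
$$
c=[E_0]+[E_1]-(1+\LL)[E_0\cap E_1].
$$
By the weight spectral sequence \cite{Ste}, its Hodge--Deligne polynomial is
that of the limit mixed Hodge structure, which is pure by (i). Thus $c$ has
the same Hodge numbers as $X$, just as the special fiber of a smooth filling
would.
\end{rmk}

\end{document}
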